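\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim.}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}[1]{\widehat{#1}}
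\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Auslander regularity via finite \'etale coordinates]{Auslander regularity of completed differential operators via finite \'etale coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bode's theorem that the Banach completions of the ring of differential operators on a smooth $p$-adic rigid analytic variety are locally Auslander regular. In suitable coordinates these rings are separable Frobenius extensions of Tate--Weyl algebras, which we treat by a division argument valid over any complete base field. The proof also improves the bound on the global dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper rests on one observation: in mixed characteristic, a completed ring of differential operators is locally a finite extension of a Tate--Weyl algebra, and a trace map carries regularity from the smaller ring to the larger one.

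Fix a complete nonarchimedean field $K$ of mixed characteristic $(0,p)$. We write $R$ for its valuation ring, $\m$ for the maximal ideal and $k=R/\m$, and we choose a non-zero $\pi\in\m$. The valuation need not be discrete.

Let $A$ be a smooth affinoid $K$-algebra. An \emph{admissible affine formal model} of $A$ is a topologically finitely presented $R$-subalgebra $\A$ with $\A\otimes_RK=A$. An \emph{$(R,\A)$-Lie lattice} is a finitely generated $\A$-submodule $\cL$ which spans $\Der_K(A)$ and satisfies $[\cL,\cL]\subseteq\cL$ and $\cL(\A)\subseteq\A$. Completing the enveloping algebras of \cite{Rinehart} $\pi$-adically gives Banach algebras $\h{U_\A(\pi^n\cL)}\otimes_RK$. Their inverse limit is the ring $\wideparen{\mathcal{D}}(\Sp A)$ of Ardakov--Wadsley \cite{DcapOne}.

\begin{thm}
\label{main}
Every smooth rigid analytic $K$-variety $X$ has an admissible covering by affinoids $X_i=\Sp A_i$, with admissible affine formal models $\A_i$ and free $(R,\A_i)$-Lie lattices $\cL_i\subseteq\Der_K(A_i)$, such that for all $i$ and all $n\geq0$ the ring
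\[
D_{n,i}=\h{U_{\A_i}(\pi^n\cL_i)}\otimes_RK
\]
is Auslander regular and $\gldim D_{n,i}\leq2\dim X_i$.
\end{thm}

With the bound $2\dim X_i+3$, this is Bode's theorem \cite[Theorem 1.1]{Bode}. Earlier, Ardakov--Bode--Wadsley had established the Auslander--Gorenstein property for discretely valued $K$ \cite[Theorem A]{DcapThree}. Pe\~na V\'azquez obtained the bound $2\dim X_i$ for all sufficiently small free Lie lattices \cite[Theorem D]{Pena}; that result does not address the Auslander condition.

Our argument shows that $D_{n,i}$ has the same global dimension as a Tate--Weyl algebra. The latter is known, which gives the following sharpening.

\begin{cor}
\label{sharp}
The data in Theorem \ref{main} can be chosen so that $\gldim D_{n,i}=\dim X_i$ for all $i$ and all $n\geq0$.
\end{cor}

The proof in \cite{Bode} embeds a tubular neighbourhood of $X_i$ into a polydisc of higher dimension. It then returns to $X_i$ through a Kashiwara-type equivalence for auxiliary Fr\'echet--Stein algebras and an analysis of smooth pullback, both in derived categories of bornological modules. The polydisc case is taken from \cite{AW} if the valuation is discrete, and otherwise from \cite{BodeAlmost}, which develops a theory of almost Auslander regular rings for this purpose. We use none of these results in proving Theorem \ref{main}. Apart from the Poincar\'e--Birkhoff--Witt theorem, we need only textbook algebra and rigid geometry. There are three steps.

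First, $X$ is locally \emph{finite \'etale} over a polydisc. This is due to Achinger \cite[Proposition 6.6.1]{Achinger} for discrete valuations and to Zavyalov \cite[Appendix D]{Zavyalov} in general, and is an analogue of a result of Kedlaya \cite{Kedlaya}. We include the short proof.

Second, we treat the polydisc by reducing modulo $\m$. This is the filtered-graded method of \cite{Bjork} and \cite[Theorem 3.3]{AW}. We observe that it works for an arbitrary valuation once one knows that saturated submodules of finite free modules are finitely generated. In \cite[subsection 2.1]{BodeAlmost}, that finiteness property is deduced from a theorem of Raynaud--Gruson. We obtain it by division with remainder, a technique which is classical for Tate algebras and was applied to completed Weyl algebras by Pangalos \cite{Pangalos}.

Third, the trace of the finite \'etale map extends to differential operators and makes $D_{n,i}$ a separable Frobenius extension of a Tate--Weyl algebra. Regularity ascends such extensions for formal reasons, and we claim no novelty for this formal part: see \cite{Kadison} for the formalism, \cite{Zhao} for Auslander-type conditions, and \cite{Schmidt} for a related argument with distribution algebras. Our contribution is to use it, together with the first step, in place of closed embeddings.

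\subsection*{Structure of the paper}
Section 2 constructs finite \'etale coordinates and records the properties of the trace. Section 3 deals with the polydisc. In section 4, we pass to finite \'etale covers and prove Theorem \ref{main} and Corollary \ref{sharp}.

\subsection*{Notational conventions}
For an $R$-module $\M$ we put $\M_K=\M\otimes_RK$ and $\ov{\M}=\M\otimes_Rk$. `Torsionfree' always refers to $R$; it is equivalent to being $\pi$-torsionfree, and to being flat over $R$. Complete modules are separated.

For an affinoid algebra $A$, we write $\Omega_A$ for the universal finite module of differentials \cite[section 3.6]{FvdP}. All $K$-derivations of $A$ are continuous, and $\Der_K(A)=\Hom_A(\Omega_A,A)$.

A ring $D$ is \textbf{Auslander regular} if it is two-sided Noetherian, has finite global dimension, and satisfies the Auslander condition: for every finitely generated left or right module $M$ and every submodule $N\subseteq\Ext^i_D(M,D)$, we have $\Ext^j_D(N,D)=0$ for all $j<i$.

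\section{Finite \'etale coordinates on smooth rigid analytic spaces}
The idea of the next proof, which we take from Achinger, is to add a large $p$-power of a finite map to an \'etale map. This is the only place where the residue characteristic matters.

\begin{prop}[{cf. \cite[Proposition 6.6.1]{Achinger}, \cite[Appendix D]{Zavyalov}}]
\label{coordinates}
A smooth rigid analytic $K$-variety has an admissible covering by non-empty affinoids $\Sp A$ with the following property. Writing $m=\dim A$, there are an admissible affine formal model $\A\subseteq A$ and a finite homomorphism of $R$-algebras $R\langle x_1,\dots,x_m\rangle\to\A$ such that $K\langle x\rangle\to A$ is finite \'etale.
\end{prop}

\begin{proof}
On a connected smooth affinoid of dimension $m$, the module of differentials is projective of rank $m$ and generated by finitely many exact forms. The loci where $m$ of these forms give a basis form a Zariski open covering, which is admissible. Refining it, we reduce to a smooth affinoid $\Sp A$ of pure dimension $m$ such that $\Omega_A$ has a basis $\dd f_1,\dots,\dd f_m$.

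By Noether normalization, $A$ is generated as a module over a subalgebra $K\langle t_1,\dots,t_m\rangle$ by finitely many elements $a_1,\dots,a_s$. After multiplying them by a common power of $\pi$, we have $a_ia_j\in\sum_lR\langle t\rangle a_l$, so that
\[
\A=R\langle t\rangle+\sum_lR\langle t\rangle a_l
\]
is a subring of $A$. It is bounded, and open by the open mapping theorem, so it is $\pi$-adically complete and $\A_K=A$. As a torsionfree quotient of $R\langle t,Y_1,\dots,Y_s\rangle$, it is topologically finitely presented \cite[Corollary 7.3/5]{Bosch}.

Rescale the $f_i$ so that $f_i\in\pi\A$, and write $\dd t_i=\sum_jc_{ij}\,\dd f_j$ with $c_{ij}\in A$. Since $|p|<1$, there is a power $q$ of $p$ with $qc_{ij}\in\pi\A$ for all $i,j$. Define $R\langle x\rangle\to\A$ by
\[
x_i\mapsto t_i^q+f_i.
\]
Then $x_i\equiv t_i^q$ modulo $\pi\A$. As $\A/\pi\A$ is finite over $(R/\pi)[t]$, it is finite over $(R/\pi)[x]$. By completeness, $\A$ is finite over $R\langle x\rangle$. Moreover,
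\[
\dd x_i=\dd f_i+\sum_jqt_i^{q-1}c_{ij}\,\dd f_j.
\]
The matrix of these relations is congruent to the identity modulo $\pi\A$ and hence invertible. Thus the $\dd x_i$ form a basis of $\Omega_A$, and the finite map $K\langle x\rangle\to A$ is unramified. It is flat by \cite[Theorem 23.1]{Matsumura}, because it has zero-dimensional fibres and both rings are regular of dimension $m$ at every maximal ideal. It is therefore \'etale.
\end{proof}

Let $A$ be as in the proposition and put $T=K\langle x\rangle$. Since $A$ is a non-zero projective module over the domain $T$, we may regard $T$ as a subring of $A$. Let $\partial_1,\dots,\partial_m$ be the basis of $\Der_K(A)$ dual to $\dd x_1,\dots,\dd x_m$. These derivations extend the partial derivatives of $T$, and they commute because $[\partial_i,\partial_j]$ kills every $x_l$. Let $\tr\colon A\to T$ be the trace.

\begin{lem}
\label{trace}
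\leavevmode
\begin{enumerate}[(i)]
\item We have $\tr(\partial_i(a))=\partial_i(\tr(a))$ for all $a\in A$.
\item There are finitely many $u_j,v_j\in A$ such that $\sum_ju_jv_j=1$ and
\[
\sum_ju_j\tr(v_ja)=a=\sum_j\tr(au_j)v_j\qquad\text{for all }a\in A.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend scalars to the fraction field of $T$ and choose a basis. Then $\partial_i$ acts on coordinate vectors by $\xi\mapsto\partial_i(\xi)+G\xi$ for some matrix $G$. If $M_a$ is the matrix of multiplication by $a$, the Leibniz rule gives $M_{\partial_i(a)}=\partial_i(M_a)+[G,M_a]$. Now take traces.

(ii) As $A$ is finite \'etale over $T$, the pairing $(a,b)\mapsto\tr(ab)$ is perfect \cite[tag 0BJF]{Stacks}. A dual basis of the projective $T$-module $A$ therefore has the form $(u_j,\tr(v_j\,\cdot\,))$, which gives the left-hand equality. The right-hand one follows because $\sum_j\tr(au_j)\tr(v_jb)=\tr(ab)$ for all $b$. Computing the trace of multiplication by $a$ with this dual basis gives $\tr(a)=\sum_j\tr(v_jau_j)$ for all $a$, whence $\sum_ju_jv_j=1$.
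\end{proof}

\section{Polynomial reduction and the polydisc case}
In this section, $\W$ is a $\pi$-adically complete, torsionfree, possibly non-commutative $R$-algebra with an isomorphism of $R$-algebras
\[
\W/\pi\W\cong(R/\pi)[z_1,\dots,z_d].
\]
We put $W=\W_K$ and $S=\ov{\W}=k[z_1,\dots,z_d]$.

\begin{thm}[{cf. \cite[Theorem 3.3]{AW}, \cite[Theorems 1.2, 1.3]{BodeAlmost}}]
\label{polynomial}
The ring $W$ is Auslander regular, and $\gldim W\leq d$.
\end{thm}

The hypothesis also holds for $\W^{\mathrm{op}}$, so everything we prove for left modules is valid for right modules as well.

\subsection{Lattices}

\begin{lem}
\label{division}
Let $F=\W^r$, and let $\N\subseteq F$ be a submodule such that $F/\N$ is torsionfree. Then $\N$ is finitely generated.
\end{lem}

\begin{proof}
Lift each monomial $\mu$ of $F/\pi F=(R/\pi)[z]^r$ to an element $e_\mu\in F$. As $F$ is complete and torsionfree, each of its elements is uniquely a sum $\sum c_\mu e_\mu$ with $c_\mu\in R$ tending to zero.

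Fix a monomial order. Choose $f_1,\dots,f_s\in\N$ whose images in $S^r$ form a Gr\"obner basis of the image of $\N$, with leading monomials $\mu_1,\dots,\mu_s$ and leading coefficients $1$. Call a monomial \emph{standard} if it is not a multiple of any $\mu_j$. Let $V\subseteq F$ be the closed $R$-submodule of sums involving only standard monomials.

The coefficient of $f_j$ at $\mu_j$ lies in $1+\m$, and its coefficients at larger monomials lie in $\m$ and tend to zero. Hence there is a single $\varpi\in\m$, dividing $\pi$, such that the image of each $f_j$ in $F/\varpi F=(R/\varpi)[z]^r$ equals $\mu_j$ plus smaller terms. Division by monic elements works over any coefficient ring, so
\[
F=\sum_j\W f_j+V+\varpi F.
\]
Iterating this, and using that $\W$ and $V$ are complete and $|\varpi|<1$, we obtain $F=\sum_j\W f_j+V$. Therefore $\N=\sum_j\W f_j+(\N\cap V)$.

Suppose that $v\in\N\cap V$ is non-zero. Dividing it by a coefficient of maximal absolute value, we stay in $V$, and we stay in $\N$ because $F/\N$ is torsionfree. The result has non-zero image in $S^r$, with a standard leading monomial. This contradicts the choice of the $f_j$. Thus $\N=\sum_j\W f_j$.
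\end{proof}

We call a finitely generated torsionfree $\W$-module a \textbf{lattice}. Every finitely generated $W$-module has the form $\M_K$ for a lattice $\M$. We will use the following properties.
\begin{enumerate}[(a)]
\item The kernel of a surjection of lattices $\M\to\M'$ is a lattice, and the resulting short exact sequence stays exact under $-\otimes_Rk$. For the first claim, choose a surjection $\W^r\to\M$ and apply Lemma \ref{division} to the kernel of $\W^r\to\M'$. The second holds because $\M'$ is flat over $R$.
\item By (a), every lattice $\M$ has a resolution $F_\bullet$ by finite free $\W$-modules whose syzygies are lattices. The complexes $(F_\bullet)_K$ and $\ov{F_\bullet}$ resolve $\M_K$ and $\ov{\M}$.
\item A finitely generated $\W$-module $\M$ with $\ov{\M}=0$ is zero. Indeed, the ideal $\m\W$ consists of topologically nilpotent elements, so it lies in the Jacobson radical and Nakayama's lemma applies.
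\end{enumerate}

\begin{lem}
\label{subquotient}
Let $\M$ be a lattice and let $N\subseteq\Ext^i_W(\M_K,W)$ be a right submodule. Then $N=\N_K$ for a right lattice $\N$ such that $\ov{\N}$ is a subquotient of $\Ext^i_S(\ov{\M},S)$.
\end{lem}

\begin{proof}
Take $F_\bullet$ as in (b) and let $C^\bullet=\Hom_\W(F_\bullet,\W)$, with differential $\delta$. Then $C^\bullet_K$ computes $\Ext_W(\M_K,W)$ and $\ov{C^\bullet}$ computes $\Ext_S(\ov{\M},S)$. Write $N=Y/B$, where $B\subseteq C^i_K$ is the module of coboundaries and $Y\supseteq B$ consists of cocycles. Put
\[
\B=B\cap C^i,\qquad\Y=Y\cap C^i,\qquad\N=\Y/\B.
\]
The modules $C^i/\B$ and $C^i/\Y$ are torsionfree. Hence $\N$ is a lattice by Lemma \ref{division}, and $\ov{\B}$ and $\ov{\Y}$ embed into $\ov{C^i}$. Clearly $\N_K=N$. Since $\delta(C^{i-1})\subseteq\B$ and $\delta(\Y)=0$, we have
\[
\operatorname{im}\ov{\delta}\subseteq\ov{\B}\subseteq\ov{\Y}\subseteq\ker\ov{\delta}
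\]
inside $\ov{C^i}$. Thus $\ov{\N}=\ov{\Y}/\ov{\B}$ is a subquotient of $\mathrm{H}^i(\ov{C^\bullet})$.
\end{proof}

\subsection{Proof of Theorem \ref{polynomial}}
If $I\subseteq W$ is a left ideal, then $I\cap\W$ is finitely generated by Lemma \ref{division}, and so is $I$. Hence $W$ is Noetherian.

\emph{The Auslander condition.} Let $\M$ be a lattice, let $N\subseteq\Ext^i_W(\M_K,W)$, and choose $\N$ as in Lemma \ref{subquotient}. For a prime $\mathfrak{p}$ of $S$ we have $\gldim S_\mathfrak{p}=\operatorname{ht}\mathfrak{p}$, so $\Ext^i_S(\ov{\M},S)$ is supported in codimension at least $i$. The same is then true of $\ov{\N}$. As $S$ is Cohen--Macaulay, it follows that $\Ext^j_S(\ov{\N},S)=0$ for $j<i$ \cite[Theorems 16.6, 17.4]{Matsumura}. For such $j$, Lemma \ref{subquotient} applied to the right lattice $\N$ shows that $\Ext^j_W(N,W)$ is spanned by a lattice with zero reduction. It vanishes by (c).

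\emph{The global dimension.} Let $\M$ be a lattice, with $F_\bullet$ as in (b). Consider the exact sequence of lattices
\[
0\to\Q\to F_d\to\cP\to0,
\]
where $\cP$ is the $d$-th syzygy of $\M$. By Hilbert's syzygy theorem $\ov{\cP}$ is projective, so the inclusion $\ov{\Q}\to\ov{F_d}$ has a retraction. As $F_d$ is free, this lifts to a map $\rho\colon F_d\to\Q$. The endomorphism $\rho|_\Q$ reduces to the identity, so it is surjective by (c). By (a) its kernel is a lattice with zero reduction, so it is also injective. The sequence therefore splits, $\cP$ is projective, and $\pd_W\M_K\leq d$. Since the global dimension can be computed on finitely generated modules, $\gldim W\leq d$. \qed

\subsection{Tate--Weyl algebras}
For $r\geq1$, put $y_i=\pi^r\frac{\partial}{\partial x_i}$. Let $\W_{m,r}$ be the $\pi$-adic completion of the enveloping algebra of $\bigoplus_{i=1}^mR\langle x\rangle y_i$ over $R\langle x\rangle=R\langle x_1,\dots,x_m\rangle$. The \textbf{Tate--Weyl algebra} is $W_{m,r}=(\W_{m,r})_K$.

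\begin{cor}
\label{weyl}
For $r\geq1$, the ring $W_{m,r}$ is Auslander regular and $\gldim W_{m,r}\leq2m$.
\end{cor}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Rinehart}, the enveloping algebra of a free Lie lattice is a free left module on the ordered monomials in a basis. Here $[y_i,y_j]=0$ and $[y_i,f]\in\pi R\langle x\rangle$ for $f\in R\langle x\rangle$. So $\W_{m,r}$ is torsionfree, its quotient by $\pi$ is $(R/\pi)[x,y]$, and Theorem \ref{polynomial} applies with $d=2m$.
\end{proof}

\section{Traces and the general case}
\subsection{Separable Frobenius extensions}

\begin{defn}
Let $W\subseteq D$ be rings. A \textbf{separable Frobenius system} consists of a $W$-bimodule map $E\colon D\to W$ and finitely many elements $u_j,v_j\in D$ such that $\sum_ju_jv_j=1$ and
\begin{equation}
\label{dualbasis}
\sum_ju_jE(v_jP)=P=\sum_jE(Pu_j)v_j\qquad\text{for all }P\in D.
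\end{equation}
\end{defn}

\begin{prop}
\label{ascent}
Suppose that $W\subseteq D$ has a separable Frobenius system and that $W$ is Auslander regular. Then $D$ is Auslander regular and $\gldim D\leq\gldim W$. Equality holds if $E(1)$ is a unit of $W$.
\end{prop}

\begin{proof}
The hypotheses pass to the opposite rings on exchanging $u_j$ and $v_j$, so each statement below holds on both sides. By \eqref{dualbasis} and the dual basis lemma, $D$ is a finitely generated projective $W$-module. Hence $D$ is Noetherian, finitely generated $D$-modules are finitely generated over $W$, and projective resolutions over $D$ are projective resolutions over $W$.

Let $g\colon M\to M'$ be a $W$-linear map between left $D$-modules, and define its average by $g^\natural(\xi)=\sum_ju_jg(v_j\xi)$. This is $D$-linear, since for $P\in D$ we have
\[
g^\natural(P\xi)=\sum_{j,l}u_jg\bigl(E(v_jPu_l)v_l\xi\bigr)=\sum_{j,l}u_jE(v_jPu_l)g(v_l\xi)=Pg^\natural(\xi).
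\]
If $g$ is already $D$-linear, then $g^\natural=g$ because $\sum_ju_jv_j=1$. So averaging is a natural retraction of $\Hom_D(-,M')\subseteq\Hom_W(-,M')$. Evaluating on a projective resolution of $M$, we find that $\Ext^i_D(M,M')$ is a direct summand of $\Ext^i_W(M,M')$. This gives $\gldim D\leq\gldim W$.

Next, the natural map of right $W$-modules
\[
\Hom_D(M,D)\to\Hom_W(M,W),\qquad f\mapsto E\circ f,
\]
has inverse $g\mapsto g^\natural$, where $g$ is viewed as a map into $D$. Indeed, \eqref{dualbasis} gives
\[
(E\circ f)^\natural(\xi)=\sum_ju_jE(v_jf(\xi))=f(\xi),\qquad E(g^\natural(\xi))=g\Bigl(\sum_jE(u_j)v_j\xi\Bigr)=g(\xi).
\]
We obtain isomorphisms of right $W$-modules
\begin{equation}
\label{ext}
\Ext^i_D(M,D)\cong\Ext^i_W(M,W).
\end{equation}
Now let $M$ be finitely generated and let $N\subseteq\Ext^i_D(M,D)$ be a $D$-submodule. By \eqref{ext}, $N$ is a $W$-submodule of $\Ext^i_W(M,W)$. The version of \eqref{ext} for right modules and the Auslander condition for $W$ give $\Ext^j_D(N,D)\cong\Ext^j_W(N,W)=0$ for $j<i$. Thus $D$ is Auslander regular.

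Finally, if $E(1)$ is a unit, then $E|_W$ is bijective, so $D=W\oplus\ker E$ as a bimodule. Every $W$-module $M$ is then a direct summand of $D\otimes_WM$, and
\[
\pd_WM\leq\pd_W(D\otimes_WM)\leq\pd_D(D\otimes_WM)\leq\gldim D.\qedhere
\]
\end{proof}

\subsection{The trace of a differential operator}
Let $A$, $\A$, $T$ and $\partial_1,\dots,\partial_m$ be as in section 2. The $\partial_i$ are continuous, so for all sufficiently large $r\geq1$ the derivations $y_i=\pi^r\partial_i$ preserve $\A$. Fix such an $r$. As the $y_i$ commute, $\cL_r=\bigoplus_i\A y_i$ is a free $(R,\A)$-Lie lattice.

\begin{prop}
\label{frobenius}
The ring $D=\h{U_\A(\cL_r)}_K$ contains $W=W_{m,r}$, and $W\subseteq D$ has a separable Frobenius system in which $E(1)$ is a unit.
\end{prop}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the elements of $D$ are uniquely of the form $\sum_{\alpha\in\mathbb{N}^m}a_\alpha y^\alpha$ with $a_\alpha\in A$ tending to zero. The natural continuous homomorphism $W\to D$ identifies $W$ with the subring of series having all $a_\alpha\in T$. Since $\A$ is finite over $R\langle x\rangle$, the set $\tr(\A)$ is bounded in $T$, and we get a continuous map
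\[
E\colon D\to W,\qquad\sum_\alpha a_\alpha y^\alpha\mapsto\sum_\alpha\tr(a_\alpha)y^\alpha.
\]
We claim that
\begin{equation}
\label{linear}
E(aw)=\tr(a)w\quad\text{and}\quad E(wa)=w\tr(a)\qquad(a\in A,\ w\in W).
\end{equation}
The first identity holds because $\tr$ is $T$-linear. For the second, continuity and left $T$-linearity reduce us to $w=y^\alpha$. It then follows from Lemma \ref{trace}.(i) and the Leibniz formula
\[
y^\alpha a=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}y^\beta(a)\,y^{\alpha-\beta}.
\]

The products $aw$ span a dense subspace of $D$. So do the products $wa$, by the same formula and induction on $|\alpha|$. Hence \eqref{linear} shows that $E$ is right and left $W$-linear. With $u_j,v_j\in A$ as in Lemma \ref{trace}.(ii), we have $\sum_ju_jv_j=1$ and
\begin{align*}
\sum_ju_jE(v_jaw)&=\sum_ju_j\tr(v_ja)w=aw,\\
\sum_jE(wau_j)v_j&=w\sum_j\tr(au_j)v_j=wa.
\end{align*}
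By density and continuity, \eqref{dualbasis} holds on all of $D$. Lastly, $E(1)$ is the rank of $A$ over $T$, a positive integer, and $K$ has characteristic zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take the covering from Proposition \ref{coordinates}. Let $\Sp A$ be one of its members, of dimension $m$ and with model $\A$. Choose $r$ as in the previous subsection and put $\cL=\cL_r$. For every $n\geq0$ we have $\pi^n\cL=\cL_{r+n}$, so Proposition \ref{frobenius} applies to
\[
W_{m,r+n}\subseteq D_n=\h{U_\A(\pi^n\cL)}_K.
\]
By Corollary \ref{weyl} and Proposition \ref{ascent}, $D_n$ is Auslander regular and
\begin{equation}
\label{equal}
\gldim D_n=\gldim W_{m,r+n}\leq2m.
\end{equation}
This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{sharp}]
For all $m\geq1$ and $r\geq1$, one has $\gldim W_{m,r}=m$. This is \cite[Theorem 1.1.(ii)]{BodeAlmost}, which extends the Bernstein inequality of \cite[Corollary 7.4]{AW} to arbitrary valuations. For $m=0$ we have $W_{m,r}=K$. Now use \eqref{equal}.
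\end{proof}

\begin{rmk}
The proof of Theorem \ref{main} works unchanged for $y_i=\pi^{r_i}\partial_i$ with any exponents $r_i\geq1$ such that the $y_i$ preserve $\A$. The derivations may therefore be rescaled independently of one another, as is done in \cite[subsection 6.2]{Bode}.
\end{rmk}

\end{document}
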